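\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\usepackage{geometry}

\def\rk{\operatorname{rk}}
\def\diag{\operatorname{diag}}
\def\tr{{\mathsf T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\sloppy
\hfill{16N40, 16D30 (MSC2020)}
\begin{center}
{\Large A simple nil ring from $4\times4$ block matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A.~Smoktunowicz showed that simple nil algebras exist over all countable fields,
and V.~Gubarev recently gave a simpler proof based on paths in weighted binary trees.
We give a much shorter proof, which consists of one recursion on block triangular
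matrices and a count of ranks.
\end{abstract}

\section{Introduction}

In 1956, I.~Kaplansky asked whether a nil ring can be simple~\cite{Kaplansky}.
In 1969, Yu.~M.~Ryabukhin reduced the question to a condition on a single element
of a nil ring~\cite{Ryab}.
Using this reduction, A.~Smoktunowicz~\cite{Smok} obtained the following answer.

\begin{theorem}\label{main}
Let $K$ be a finite or countably infinite field.
Then some associative nil $K$-algebra is a simple ring.
\end{theorem}

In October 2026, V.~Gubarev~\cite{Gub} presented a considerably simpler proof,
found by Aristotle (Harmonic) with the help of ChatGPT.
It is the simplest earlier proof known to us.
It constructs matrix representations of a free algebra from a weighted graph
attached to a binary tree.
Nilpotency is obtained by cutting the tree into bands, decomposing each long path at
its first crossing of a band, and alternating two operations on the weights,
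called amplification and compression.

Our aim is to prove Theorem~\ref{main} without any analysis of paths.
Let $A$ be the free $K$-algebra without unit on the letters $a,z_1,\ldots,z_4$, and put
$$
\omega = a-\sum_{i=1}^4 z_iaz_iaz_i .
$$
By Ryabukhin's criterion (Section~\ref{s:prelim}), we need a nil quotient of $A$ in which
$\omega=0$ and $a\neq0$.
It exists if $A$ has representations $T_n$ such that
$\rk T_n(\omega)/\rk T_n(a)\to0$ and each $f\in A$ is mapped to nilpotent matrices of
index bounded independently of~$n$ (Section~\ref{s:reduction}).

The representation $T_{n+1}$ will be block triangular with diagonal $(0,T_n,T_n,0)$
(Section~\ref{s:double}).
Each step doubles the rank of $\omega$ and triples our lower bound for the rank of~$a$.
Nilpotency comes from two observations.
The triangular shape alone makes $\rk T_n(f)^q$ a small fraction of $\rk T_n(a)$ when
$q$ is large, uniformly in $n$ and~$f$.
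So we can afford to choose the blocks above the diagonal in such a way that they
annihilate these powers.
With this choice, the equality $T_n(f)^{4q}=0$ passes to $T_{n+1}$ with the same exponent.
One induction on $n$ then handles all $f$ simultaneously (Section~\ref{s:construction}).

We owe to~\cite{Gub} the idea of comparing the ranks of $a$ and $\omega$ in
finite-dimensional representations, as well as the idea of meeting linear conditions by
giving up a few dimensions (Lemma~\ref{shrink}).
Our recursion, when unfolded, gives a variant of the tree representations of~\cite{Gub}.
The new ingredients are the two observations above
(Lemmas~\ref{double}(c) and~\ref{nil}).
They replace Sections~5 and~6 of~\cite{Gub} and make the graph and the amplification
unnecessary.
Fixing all exponents in advance by means of a convergent series goes back to
E.~S.~Golod~\cite{Golod}.
Everything we use is proved below.

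Throughout, rings are associative and possibly without unit, and $R^\#$ is the
$K$-algebra obtained from $R$ by adjoining a unit.
A ring $J$ is simple if $J^2\neq0$ and its only ideals are $0$ and~$J$.
A \emph{representation} is an algebra homomorphism $T\colon A\to M_m(K)$.
We extend it to $A^\#$ by sending the empty word $1$ to the identity matrix~$I_m$.

\section{Preliminaries}\label{s:prelim}

We start with the form of Ryabukhin's criterion that fits our element~$\omega$.
The proof is the standard one, cf.~\cite[Proposition~2.1]{Gub}.

\begin{proposition}[{cf.~\cite{Ryab}}]\label{ryab}
If a nil $K$-algebra $R$ has a nonzero element $b\in RbRbR$, then some nil $K$-algebra
is a simple ring.
\end{proposition}

\begin{proof}
Zorn's lemma gives an ideal of the algebra $R$ maximal with respect to missing~$b$.
After factoring it out, we may assume that $b$ lies in all nonzero ideals of the algebra~$R$.
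Let $J$ be the ideal generated by $b$; it is a nil $K$-algebra.
Since $b\in J^2$, we have $J^2=J\neq0$.
If $H$ is a nonzero ideal of the ring $J$, then $R^\#HR^\#$ contains $b$, and so it
contains~$J$.
Hence $J=J^3\subseteq JR^\#HR^\#J\subseteq JHJ\subseteq H$.
\end{proof}

We also need two elementary facts about matrices over~$K$.

\begin{lemma}[{cf.~\cite[Lemma~7.2]{Gub}}]\label{shrink}
Let $D\geq d\geq1$.
Let $(B_s)$ be a family of matrices with $D$ rows and $(C_t)$ a family of matrices with
$D$ columns such that $\sum_s\rk B_s+\sum_t\rk C_t\leq D-d$.
Then there are $X\in M_{d\times D}(K)$ and $Y\in M_{D\times d}(K)$ with
$XY=I_d$, $XB_s=0$ and $C_tY=0$ for all $s,t$.
\end{lemma}

\begin{proof}
Let $U\subseteq K^D$ be spanned by the columns of all $B_s$, and let $H=\bigcap_t\ker C_t$.
Since $\dim H-\dim U\geq d$, some $d$-dimensional subspace $V\subseteq H$ satisfies
$V\cap U=0$.
Take a basis of $V$ as the columns of~$Y$.
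Let $X$ send this basis to the standard basis of $K^d$ and vanish on~$U$.
\end{proof}

\begin{lemma}\label{power}
If $M=\left(\begin{smallmatrix}B&*\\0&C\end{smallmatrix}\right)$ with square blocks
$B$ and $C$, then $\rk M^{2p}\leq\rk B^p+\rk C^p$ for all $p\geq1$.
\end{lemma}

\begin{proof}
Let $H$ be the upper right block of $M^p$. Then
$$
M^{2p}=M^pM^p=
\begin{pmatrix}B^p\\0\end{pmatrix}\begin{pmatrix}B^p&H\end{pmatrix}
+\begin{pmatrix}H\\C^p\end{pmatrix}\begin{pmatrix}0&C^p\end{pmatrix},
$$
and the two summands have ranks at most $\rk B^p$ and $\rk C^p$, respectively.
\end{proof}

\section{Reduction to matrices}\label{s:reduction}

From now on $K$ is finite or countably infinite.
Then $A$ is countable, and we list its nonzero elements as $f_1,f_2,\ldots$.
The next statement is a simplified version of~\cite[Proposition~3.2]{Gub}.

\begin{proposition}\label{reduction}
Suppose that positive integers $e_j$ and representations $T_n$ satisfy
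$$
\rk T_n(a)\geq4\cdot3^n,\quad \rk T_n(\omega)=4\cdot2^n,\quad T_n(f_j)^{e_j}=0
$$
for all $n\geq0$ and $j\geq1$.
Then $R=A/(\omega,f_1^{e_1},f_2^{e_2},\ldots)$ is a nil algebra, and the image $b$ of $a$
in $R$ satisfies $0\neq b\in RbRbR$.
\end{proposition}

\begin{proof}
The defining relations show that $R$ is nil and $b\in RbRbR$.
If $b=0$, then $a=g+\sum_{s=1}^r u_s\omega v_s$, where $u_s,v_s\in A^\#$ and $g$ lies in the
ideal generated by the elements~$f_j^{e_j}$.
Since $T_n(g)=0$, we get $\rk T_n(a)\leq r\rk T_n(\omega)$.
Thus $3^n\leq r2^n$ for all $n$, which is impossible.
\end{proof}

\section{Doubling a representation}\label{s:double}

\begin{definition}
A \emph{frame of size $d$} for a representation $T\colon A\to M_m(K)$ is a pair of matrices
$P\in M_{d\times m}(K)$, $Q\in M_{m\times d}(K)$ such that
\begin{equation}\label{frame}
PT(a)Q=I_d,\quad PT(az_i)=0,\quad T(z_ia)Q=0,\quad 1\leq i\leq4 .
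\end{equation}
\end{definition}

If $T$ has a frame of size $d$, then $\rk T(a)\geq d$.
Fix such a frame $(P,Q)$.
Cut $I_{4d}$ into four block columns $E_1,\ldots,E_4\in M_{4d\times d}(K)$, so that
$\sum_iE_iE_i^\tr=I_{4d}$.
The \emph{double} of $T$ along $(P,Q)$ is the representation $T'\colon A\to M_{2m+8d}(K)$ given by
$$
T'(a)=\begin{pmatrix}
0&0&0&I_{4d}\\ 0&T(a)&0&0\\ 0&0&T(a)&0\\ 0&0&0&0
\end{pmatrix},\quad
T'(z_i)=\begin{pmatrix}
0&E_iP&0&0\\ 0&T(z_i)&QP&0\\ 0&0&T(z_i)&QE_i^\tr\\ 0&0&0&0
\end{pmatrix},
$$
where the diagonal blocks have sizes $4d,m,m,4d$.
For $h\in A$ we write
$$
T'(h)=\Delta(h)+N(h),\quad \Delta(h)=\diag(0,T(h),T(h),0).
$$
Here $\Delta$ is a representation, $N$ is a linear map, and $N(h)$ is strictly block upper
triangular.

\begin{lemma}\label{double}
a) The representation $T'$ has a frame of size $4d$.

b) We have $T'(\omega)=\Delta(\omega)$, and so $\rk T'(\omega)=2\rk T(\omega)$.

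c) For all $f\in A$ and $p\geq1$, we have $\rk T'(f)^{4p}\leq2\rk T(f)^p$.
\end{lemma}

\begin{proof}
(a) Take $P'=(I_{4d},0,0,0)$ and $Q'=(0,0,0,I_{4d})^\tr$.
Then $P'T'(a)=(0,0,0,I_{4d})$ and $T'(a)Q'=(I_{4d},0,0,0)^\tr$.
The equalities~\eqref{frame} for $T'$ follow, because the last block row and the first block
column of $T'(z_i)$ are zero.

(b) Put $S=T(z_ia)$.
By~\eqref{frame}, we have $PT(a)S=0$, $SQ=0$ and $PT(a)Q=I_d$. Therefore
$$
T'(z_ia)^2=
\begin{pmatrix}
0&E_iPT(a)&0&0\\ 0&S&QPT(a)&0\\ 0&0&S&0\\ 0&0&0&0
\end{pmatrix}^{\!2}
=\begin{pmatrix}
0&0&E_iPT(a)&0\\ 0&S^2&0&0\\ 0&0&S^2&0\\ 0&0&0&0
\end{pmatrix}.
$$
Multiplying by $T'(z_i)$ on the right and using~\eqref{frame} again, we get
$$
T'(z_iaz_iaz_i)=
\begin{pmatrix}
0&0&0&E_iE_i^\tr\\ 0&S^2T(z_i)&0&0\\ 0&0&S^2T(z_i)&0\\ 0&0&0&0
\end{pmatrix}.
$$
The four corner blocks $E_iE_i^\tr$ add up to the corner block of $T'(a)$.
Hence $N(\omega)=0$.

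(c) Grouping the blocks in pairs, write
$$
T'(f)=\begin{pmatrix}B&*\\0&C\end{pmatrix},\quad
B=\begin{pmatrix}0&*\\0&T(f)\end{pmatrix},\quad
C=\begin{pmatrix}T(f)&*\\0&0\end{pmatrix}.
$$
Lemma~\ref{power}, applied to these three matrices, gives
$\rk T'(f)^{4p}\leq\rk B^{2p}+\rk C^{2p}\leq2\rk T(f)^p$.
\end{proof}

For $0\neq f\in A$, let $W(f)$ be the finite set of words of length less than $\deg f$,
the empty word included.

\begin{lemma}\label{nil}
Let $0\neq f\in A$ and $q\geq1$. Suppose that $T(f)^{4q}=0$ and
\begin{equation}\label{kill}
PT(uf^q)=0,\quad T(f^qu)Q=0\quad\text{for all }u\in W(f).
\end{equation}
Then $T'(f)^{4q}=0$.
\end{lemma}

\begin{proof}
Let $c$ be a letter.
Each nonzero block in the two middle block rows of $N(c)$ has the left factor~$Q$,
and each nonzero block in its two middle block columns has the right factor~$P$.
So~\eqref{kill} gives
$$
\Delta(f^qu)N(c)=0,\quad N(c)\Delta(uf^q)=0,\quad u\in W(f).
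$$
For a nonempty word $w$, the difference $N(w)=T'(w)-\Delta(w)$ is a telescoping sum in two ways:
$$
N(w)=\sum_{w=ucv}\Delta(u)N(c)T'(v)=\sum_{w=vcu}T'(v)N(c)\Delta(u),
$$
where $c$ is a letter and $u,v$ are possibly empty words.
If $w$ is a monomial of $f$, then every $u$ in these sums belongs to $W(f)$.
Hence the matrices $F=\Delta(f)$ and $G=N(f)$ satisfy
\begin{equation}\label{FG}
F^qG=0,\quad GF^q=0 .
\end{equation}

Now expand $T'(f)^{4q}=(F+G)^{4q}$ into products of $F$ and~$G$.
The product $F^{4q}$ is zero by assumption.
A product with at least four factors $G$ is zero, since $F$ is block diagonal and $G$ is a
strictly upper triangular $4\times4$ block matrix.
Any other product has one, two or three factors~$G$, so it has at least $4q-3$ factors $F$,
arranged in at most four runs.
One of these runs has length at least $q$, and it stands next to a factor~$G$.
By~\eqref{FG}, this product is zero as well.
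\end{proof}

\section{The construction}\label{s:construction}

Choose positive integers $k_1,k_2,\ldots$ so large that
\begin{equation}\label{series}
\sum_{j\geq1}|W(f_j)|\,(2/3)^{k_j}\leq\frac1{48},
\end{equation}
and put $q_j=4^{k_j}$.

\begin{proposition}\label{sequence}
For every $n\geq0$ there is a representation $T_n\colon A\to M_{m_n}(K)$ with
$m_n\leq24\cdot3^n$ such that

a) $T_n$ has a frame of size $4\cdot3^n$;

b) $\rk T_n(\omega)=4\cdot2^n$;

c) $\rk T_n(f)^{4^k}\leq24\cdot3^n(2/3)^k$ for all $f\in A$ and $k\geq0$;

d) $T_n(f_j)^{4q_j}=0$ for all $j\geq1$.
\end{proposition}

\begin{proof}
For $n=0$ take $m_0=8$,
$T_0(a)=\left(\begin{smallmatrix}0&I_4\\0&0\end{smallmatrix}\right)$ and $T_0(z_i)=0$,
with the frame $P=(I_4,0)$, $Q=(0,I_4)^\tr$.
All the claims hold, since $T_0(\omega)=T_0(a)$ and $T_0(f)^2=0$ for every $f\in A$.

Suppose that $T_n$ is given, and let $(P,Q)$ be its frame of size $D=4\cdot3^n$.
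Consider all the matrices
$$
PT_n(uf_j^{q_j}),\quad T_n(f_j^{q_j}u)Q,\quad j\geq1,\ u\in W(f_j).
$$
By (c) and~\eqref{series}, the sum of their ranks is at most
$$
2\sum_{j\geq1}|W(f_j)|\rk T_n(f_j)^{q_j}
\leq48\cdot3^n\sum_{j\geq1}|W(f_j)|\,(2/3)^{k_j}\leq3^n .
$$
So Lemma~\ref{shrink} applies to these two families with $d=D-3^n=3^{n+1}$.
For the resulting matrices $X$ and $Y$, the pair $(XP,QY)$ is a frame of size $3^{n+1}$
for~$T_n$, and it satisfies~\eqref{kill} with $f=f_j$, $q=q_j$ for every~$j$.

Let $T_{n+1}$ be the double of $T_n$ along $(XP,QY)$.
Its dimension is $m_{n+1}=2m_n+8\cdot3^{n+1}\leq24\cdot3^{n+1}$.
Claims (a) and (b) follow from Lemma~\ref{double}(a,b), and (d) follows from Lemma~\ref{nil}.
For $k=0$, claim (c) follows from the bound on $m_{n+1}$.
For $k\geq1$, Lemma~\ref{double}(c) gives
\[
\rk T_{n+1}(f)^{4^k}\leq2\rk T_n(f)^{4^{k-1}}
\leq48\cdot3^n(2/3)^{k-1}=24\cdot3^{n+1}(2/3)^k.\qedhere
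\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{sequence}(a,b,d), the hypotheses of Proposition~\ref{reduction} hold with
$e_j=4q_j$.
Hence the nil algebra $R=A/(\omega,f_1^{4q_1},f_2^{4q_2},\ldots)$ has a nonzero element
$b\in RbRbR$, and Proposition~\ref{ryab} completes the proof.
\end{proof}

\end{document}
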